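# A short proof of the Prandtl expansion for steady magnetohydrodynamics over a moving plate with nonshear outer flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Ding, Ji and Lin on the Prandtl expansion for two-dimensional steady MHD over a moving plate with a nonshear outer flow. Both boundary layers come from one local parabolic system. The remainder is controlled by testing its equation with its tangential derivative and with its primitive along streamlines. The outer flow needs no smallness assumption. We also show that two of the lateral conditions originally listed for the magnetic remainder cannot hold in general and must be omitted.

## 1. Introduction

### 1.1. Formulation of the problem

Fix $\nu,\kappa,u_b>0$. In $\Omega=(0,L)\times(0,\infty)$, let the velocity $\mathbf U=(U,V)$ and the magnetic field $\mathbf B=(H,G)$ satisfy

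$$
\begin{cases}
\mathbf U\cdot\nabla\mathbf U-\mathbf B\cdot\nabla\mathbf B+\nabla P=\nu\varepsilon\Delta\mathbf U,\\
\mathbf U\cdot\nabla\mathbf B-\mathbf B\cdot\nabla\mathbf U=\kappa\varepsilon\Delta\mathbf B,\qquad \operatorname{div}\mathbf U=\operatorname{div}\mathbf B=0,\\
(U,V,H_y,G)|_{y=0}=(u_b,0,0,0).
\end{cases}\tag{1.1}
$$

We are given an outer flow $\mathbf U^0=(u_e^0,v_e^0)$, $\mathbf B^0=(h_e^0,g_e^0)$, $P^0$. It solves the equations with $\varepsilon=0$ and is tangent to the wall $y=0$. Put $\delta=\sqrt\varepsilon$ and $z=y/\delta$. We look for a solution

$$
(\mathbf U,\mathbf B,P)=(\mathbf U_a,\mathbf B_a,P_a)+(\mathbf u,\mathbf b,p),\tag{1.2}
$$

where the approximate solution satisfies the wall conditions and

$$
(U_a,H_a)=(u_e^0,h_e^0)(x,y)+(u_p^0,h_p^0)(x,z)+\delta\big[(u_e^1,h_e^1)(x,y)+(u_p^1,h_p^1)(x,z)\big]+O(\delta^2).
$$

It is built in Section 2 from the inflow values of the two layers and from lateral data for the ideal corrector. The remainder $W=(\mathbf u,\mathbf b)=(u,v,h,g)$ is subject to

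$$
\begin{cases}
u=v=h_y=g=0&\text{on }y=0,\\
u=v=h=0&\text{on }x=0,\\
p-2\nu\varepsilon u_x=u_y+v_x=g_x=0&\text{on }x=L.
\end{cases}\tag{1.3}
$$

**Notation.** We write $\nabla^\perp=(\partial_y,-\partial_x)$, $Z=y\partial_y$ and $\bar f=f|_{y=0}$. The $L^2$ norms on $\Omega$, on $\{x=0\}$ and on $\{x=L\}$ are $\|\cdot\|$, $|\cdot|_0$ and $|\cdot|_L$. Unmarked integrals are over $\Omega$. The class $\mathcal S$ consists of the smooth functions on $[0,L]\times[0,\infty)$ whose derivatives of all orders $\ge0$ decay rapidly in the second variable. We fix a smooth cut-off $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

### 1.2. Review of known works

For the Navier–Stokes equations over a moving plate, Guo and Nguyen [8] justified the expansion around shear flows. Iyer [9] treated nonshear flows with small $v_e^0/y$ by adding a $y$-weighted estimate. Gao and Zhang studied a plate at rest through the stream function of the remainder, first for nearly shear flows [6] and then in general [7].

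For MHD, Liu, Xie and Yang [12] solved the unsteady layer equations. Ding, Lin and Xie [4] proved the steady expansion over a moving plate for shear flows. Ding, Ji and Lin [2] extended it to nonshear flows, and theirs is the theorem considered here. Later works treat an infinite plate [3], periodic shear layers [13], a rectangle [1] and a disk [5]. We know of no other proof of the theorem of [2].

### 1.3. Main result

Set

$$
N(W)=\|\nabla(v,g)\|+\|y\nabla(u,h)\|+\sqrt\varepsilon\,\|y\nabla^2(u,h)\|+|y(u_y,u_x,h_x)|_L+\sqrt\varepsilon\,|(u_x,h_x)|_L .
$$

The remainder of [2] is defined by $(u^\varepsilon,\delta v^\varepsilon,h^\varepsilon,\delta g^\varepsilon)(x,z)=\varepsilon^{-1/2-\gamma}W(x,\delta z)$, with $0<\gamma<\frac14$. After this change of variables, the norm used there is equivalent to

$$
\|u^\varepsilon,v^\varepsilon,h^\varepsilon,g^\varepsilon\|_{\mathcal X}=\varepsilon^{-3/4-\gamma}N(W)+\varepsilon^{-1/2-\gamma/2}\|W\|_\infty .
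$$

We make the following assumptions, for some $c>0$.

- **(H1)** On some strip $0\le x\le L_0$, the functions $v_e^0,g_e^0,\nabla u_e^0,\nabla h_e^0$ belong to $\mathcal S$, and $u_e^0-|h_e^0|\ge c$.
- **(H2)** The inflow profile $(u^{in},h^{in})(z)=(\bar u_e^0+u_p^0,\bar h_e^0+h_p^0)(0,z)$ satisfies
$$u^{in}-|h^{in}|\ge c,\qquad z\big(|u^{in}_z|+|h^{in}_z|\big)\le c/4 .$$
- **(H3)** The data of the correctors are smooth, rapidly decaying, and compatible at the corners in the sense recalled in Section 2.

**Theorem 1.1.** *There is $L_*>0$, depending only on the outer flow, the inflow profile and $\nu,\kappa,u_b$, with the following property. For $L\le L_*$ and all small $\varepsilon$, problem (1.1) has a solution (1.2) whose remainder satisfies (1.3) and*

$$
N(W)\le C\varepsilon,\qquad \|W\|_\infty\le C_\alpha\,\varepsilon^{3/4-\alpha}\quad\text{for every }\alpha>0 .
$$

*The constants do not depend on $\varepsilon$. In particular,*

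$$
\|u^\varepsilon,v^\varepsilon,h^\varepsilon,g^\varepsilon\|_{\mathcal X}\lesssim\varepsilon^{1/4-\gamma}\le1\qquad\text{for all }0<\gamma\le\tfrac14 .
$$

**Corollary 1.1.** *This solution satisfies*

$$
\|(U-u_e^0-u_p^0,\ H-h_e^0-h_p^0)\|_\infty+\|(V-v_e^0,\ G-g_e^0)\|_\infty\lesssim\sqrt\varepsilon .
$$

**Remark 1.1.** The hypotheses of [2, Theorem 1.1] include

$$c_0\le h_e^0\ll u_e^0,\qquad \vartheta_0\le h^{in}\ll u^{in},\qquad |\langle z\rangle\partial_z(u^{in},h^{in})|\le\sigma_0/2\ \text{ with }\sigma_0\text{ small}.$$

These give the inequalities in (H1) and (H2) with $c=\min(c_0,\vartheta_0)$. We do not need the lower bounds on the magnetic field, nor the smallness of $h_e^0/u_e^0$, $v_e^0/y$ and $\langle y\rangle\partial_y(u_e^0,h_e^0)$. Corner compatibility is also required for the smooth profiles of [2]. Only finitely many derivatives, weights and compatibility conditions enter the proof.

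**Remark 1.2.** Our formulation corrects that of [2] at three points.

(a) Besides (1.3), that paper lists $g=0$ on $x=0$ and $h=0$ on $x=L$. But the magnetic stream function solves a second-order equation, which takes one condition at each end. *With either extra condition the theorem is false in general*, as we prove in Appendix A. All the other conditions are kept.

(b) The tangential condition on $x=L$ is printed there with a factor $\nu$ in front of $v_x$. We read this as a misprint for the zero-traction condition of [8].

(c) The term that cancels $\partial_yh_e^1$ on the wall is cut off there at $y\sim1$, which in general leaves a residual of order $\sqrt\varepsilon$. We cut it off at $z\sim1$.

### 1.4. Main ideas and sketch of the proof

(i) In von Mises variables, the integrated induction equation turns the layer equations into a *local* parabolic system. The nonlinear layer and its linearization are then covered by one elementary lemma, and no derivative is lost. This reduction appears for periodic layers in [5]. A version based on the magnetic stream function is in [12, Section 5].

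(ii) The fields of the outer flow are parallel, as noted in [2]. So the ideal corrector solves a linearized Grad–Shafranov equation, which is local and coercive. The residual of the expansion follows from Taylor's formula in $\delta$, without listing its terms.

(iii) The remainder needs two estimates. Testing with $W_x$ bounds $W_x$ by $W$ and $ZW$. This is the positivity estimate of [8], without the division by $U$. The second test function is $W-L^{-1/2}S$, where $S$ is the primitive of $W$ along the streamlines of $\mathbf U_a$. It bounds $W$ with a gain of $L^{1/4}$. Applied again to the conormal derivative of $W$, the same lemma replaces the weighted estimate of [9, 2], and the gain closes the argument.

The usual weight $L-x$ produces a term $\int Vuv$, which requires either small $V$ [6] or a separate estimate [7]. The primitive $S$ does not produce it. Testing with a primitive is a classical device for hyperbolic and mixed-type equations [11, 14], and conormal derivatives are standard in inviscid limits [15].

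Apart from textbook facts, we quote only the corner regularity of the Poisson and Stokes problems.

## 2. The approximate solutions

Let $\Theta=(\Phi,\Psi)$ denote stream functions, so that $\mathbf U=\nabla^\perp\Phi$ and $\mathbf B=\nabla^\perp\Psi$. Put

$$
\mathcal R=\mathbf U\cdot\nabla\mathbf U-\mathbf B\cdot\nabla\mathbf B+\nabla P-\nu\varepsilon\Delta\mathbf U,\qquad \mathcal E=\mathbf U\cdot\nabla\Psi-\kappa\varepsilon\Delta\Psi .
$$

The equations in (1.1) are $\mathcal R=0$ and $\nabla^\perp\mathcal E=0$. In this section lower-case letters denote functions of the layer variables. If $\Theta(x,y)=\delta\,\theta(x,y/\delta)$ with $\theta=(\phi,\psi)$, then

$$
\mathcal R_1=\mathcal P_1(\theta)+P_x-\nu\delta^2\phi_{xxz},\qquad \mathcal R_2=P_y+\delta\,\mathcal N_\delta(\theta),\qquad \mathcal E=\delta\,\mathcal P_2(\theta)-\kappa\delta^3\psi_{xx}.\tag{2.1}
$$

Here

$$
\mathcal P_1=\phi_z\phi_{xz}-\phi_x\phi_{zz}-\psi_z\psi_{xz}+\psi_x\psi_{zz}-\nu\phi_{zzz},\qquad \mathcal P_2=\phi_z\psi_x-\phi_x\psi_z-\kappa\psi_{zz},
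$$

and $\mathcal N_\delta$ is a polynomial in $\delta$ and the derivatives of $\theta$. The stream functions $\Theta^0$ of the outer flow are normalized by $\bar\Theta^0=0$.

### 2.1. Zero-order boundary layer

The Prandtl problem for $\theta^0=(\phi^0,\psi^0)$ is

$$
\begin{gathered}
\mathcal P(\theta^0)=(-\bar P^0_x,0),\qquad \theta^0_z=\bar\Theta^0_y+(u_p^0,h_p^0),\qquad u_p^0,h_p^0\in\mathcal S,\\
\theta^0=0,\quad\phi^0_z=u_b,\quad\psi^0_{zz}=0\ \text{ on }z=0,\qquad \theta_z^0=(u^{in},h^{in})\ \text{ on }x=0 .
\end{gathered}\tag{2.2}
$$

For this problem and its linearization, *compatible* means that the $x$-derivatives at $x=0$, computed from the equations, satisfy the differentiated wall conditions.

**Lemma 2.1.** *Let $\theta=0$ on $z=0$ and $\phi_z>0$. Regard $w=(u,h)=\theta_z$ and $r=\mathcal P(\theta)$ as functions of $x$ and $\eta=\phi(x,z)$. Then $r_2=-\kappa\psi_{zz}$ on the wall, and*

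$$
\mathcal M(w)=\big(r_1-r_2h_\eta,\ u^2(r_2/u)_\eta\big),\tag{2.3}
$$

*where*

$$
\mathcal M(w)=\begin{pmatrix}u&-h\\-h&u\end{pmatrix}w_x-u^2\begin{pmatrix}\nu u_{\eta\eta}\\ \kappa h_{\eta\eta}\end{pmatrix}+\begin{pmatrix}u(\kappa h_\eta^2-\nu u_\eta^2)\\0\end{pmatrix}.
$$

*Proof.* Let $v=-\phi_x$ and $g=-\psi_x$, and put $D_1=u\partial_x+v\partial_z$ and $D_2=h\partial_x+g\partial_z$. Then

$$
r_1=D_1u-D_2h-\nu u_{zz},\qquad r_2=vh-ug-\kappa h_z,\qquad \partial_zr_2=D_1h-D_2u-\kappa h_{zz}.
$$

In the new variables $\partial_z=u\partial_\eta$ and $D_1=u\partial_x$, while

$$
D_2=h\partial_x+(ug-vh)\partial_\eta=h\partial_x-(r_2+\kappa uh_\eta)\partial_\eta .
$$

Substitution gives (2.3). ∎

**Proposition 2.1.** *Problem (2.2) has a solution on some interval $[0,L_1]$. There $(u,h)=\theta^0_z$ satisfies*

$$u-|h|\ge\tfrac78c,\qquad z(|u_z|+|h_z|)\le\tfrac3{10}c .$$

*Proof.* We solve $\mathcal M(w)=(-\bar P^0_x,0)$ with $u=u_b$ and $h_\eta=0$ on the wall, and with the given inflow values. The ideal equations on $y=0$ say that $\bar\Theta^0_y(x)$ satisfies this differential equation. The matrix in $\mathcal M$ is positive by (H2). After division by $u^2$, Lemma B.1 therefore gives a solution $w^0$ with $w^0-\bar\Theta^0_y\in\mathcal S$.

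Define $z=\int_0^\eta d\eta'/u$ and $\theta^0=\int_0^zw^0$. This change of variables preserves $\mathcal S$. By (2.3), $r_2/u$ is independent of $\eta$, and it vanishes on the wall. Hence $r_2=0$ and $r_1=-\bar P^0_x$. The inequalities follow from (H2) by continuity. ∎

### 2.2. The ideal MHD correctors

The function $\mathbf U^0\cdot\nabla\Psi^0$ is constant and vanishes on the wall. Since $\Phi^0_y\ge c$, it follows that

$$\Psi^0=K(\Phi^0),\qquad \mathbf B^0=k\mathbf U^0,\qquad k=K'(\Phi^0).$$

By (H1), $1-k^2$ has a positive lower bound. The vorticity equation becomes $\mathbf U^0\cdot\nabla(\Delta\Phi^0-k\Delta\Psi^0)=0$, so that

$$\Delta\Phi^0-k\Delta\Psi^0=\Gamma(\Phi^0).$$

Evaluation at $x=0$ shows that $K''$ and $\Gamma$ decay rapidly with their derivatives.

**Proposition 2.2.** *Let $L$ be small. Prescribe compatible, rapidly decaying values of $\Phi^1$ on $x=0,L$, and of $\Psi^1$ and $\Delta\Phi^1-k\Delta\Psi^1$ on $x=0$. On the wall require $\bar\Phi^1_x=\partial_x\int_0^\infty u_p^0\,dz$. Then the ideal system linearized at $\Theta^0$ has a solution $(\Theta^1,P^1)$ with these data and with $\nabla\Theta^1,\nabla P^1\in\mathcal S$. After adding constants to $\Theta^1$,*

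$$
\bar\Theta^1=\int_0^\infty(u_p^0,h_p^0)\,dz .\tag{2.4}
$$

*Proof.* Note that $\mathbf U^1\cdot\nabla f(\Phi^0)=-f'(\Phi^0)\,\mathbf U^0\cdot\nabla\Phi^1$ for any function $f$. The linearized induction equation is thus $\mathbf U^0\cdot\nabla(\Psi^1-k\Phi^1)=0$. It is solved by

$$
\Psi^1=k\Phi^1+K_1(\Phi^0).\tag{2.5}
$$

Then $\mathbf B^1=k\mathbf U^1+k_1\mathbf U^0$, where $k_1=K''(\Phi^0)\Phi^1+K_1'(\Phi^0)$. By the same identity, the linearized vorticity equation says that $\mathbf U^0\cdot\nabla$ annihilates the left side of

$$
\Delta\Phi^1-k\Delta\Psi^1-k_1\Delta\Psi^0-\Gamma'(\Phi^0)\Phi^1=\Gamma_1(\Phi^0).
$$

The inflow data determine the rapidly decaying functions $K_1$ and $\Gamma_1$. Inserting (2.5), we are left with the Dirichlet problem for

$$
\operatorname{div}\big((1-k^2)\nabla\Phi^1\big)-m\Phi^1=s,\tag{2.6}
$$

where $m=k\Delta k+K''(\Phi^0)\Delta\Psi^0+\Gamma'(\Phi^0)$ and $s\in\mathcal S$ is known. For small $L$ it is coercive by Poincaré's inequality in $x$, so it has a unique $H^1$ solution.

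Write (2.6) as $\Delta\Phi^1=f$, where $f$ involves only $\Phi^1$ and $\nabla\Phi^1$. Odd reflection gives $\Phi^1\in C^{1,\alpha}$. By Volkov's theorem [17], $f\in C^{n,\alpha}$ implies $\Phi^1\in C^{n+2,\alpha}$ up to a right-angled corner, provided that the smooth boundary data agree there and satisfy

$$
\partial_x^{2j}\Phi^1-(-1)^j\partial_y^{2j}\Phi^1=\sum_{i=0}^{j-1}(-1)^i\partial_x^{2(j-1-i)}\partial_y^{2i}f\qquad(2\le2j\le n+2).
$$

These successive conditions are what *compatible* means here, as in [2, Definition 2.1]. Iteration gives smoothness. Weighted energy estimates and induction on $n$ give $\langle y\rangle^n\Phi^1\in H^1$, and local elliptic estimates then give $\Phi^1\in\mathcal S$. The pressure is recovered from the momentum equation, whose curl vanishes.

Finally, call the right side of (2.4) $(\beta_1,\beta_2)(x)$. Letting $z\to\infty$ in $\mathcal P_2(\theta^0)=0$ gives $\beta_2'=K'(0)\beta_1'$. By (2.5), $\bar\Psi^1_x=K'(0)\bar\Phi^1_x=\beta_2'$. This proves (2.4). ∎

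### 2.3. The $\sqrt\varepsilon$-order boundary layer

The first two Taylor coefficients in $\delta$ of $\delta^{-1}(\Theta^0+\delta\Theta^1)(x,\delta z)$ are

$$
\tau^0=z\bar\Theta^0_y+\bar\Theta^1,\qquad \tau^1=\tfrac12z^2\bar\Theta^0_{yy}+z\bar\Theta^1_y .
$$

By (2.4), $\theta_p^0:=\theta^0-\tau^0$ belongs to $\mathcal S$. With $\mathcal P'$ the derivative of $\mathcal P$, the next problem is

$$
\begin{gathered}
\mathcal P'(\theta^0)(\tau^1+\dot\theta)=(-\bar P^1_x,0),\qquad \dot\theta=(\dot\phi,\dot\psi)=\int_0^z(u_p^1,h_p^1),\\
u_p^1=-\bar\Phi^1_y,\qquad \partial_zh_p^1=-\bar\Psi^0_{yy}\qquad\text{on }z=0 .
\end{gathered}\tag{2.7}
$$

**Proposition 2.3.** *For compatible, rapidly decaying inflow values, (2.7) has a solution with $u_p^1,h_p^1\in\mathcal S$ on all of $[0,L]$.*

*Proof.* We must solve $\mathcal P'(\theta^0)\dot\theta=f$, where $f=(-\bar P^1_x,0)-\mathcal P'(\theta^0)\tau^1$.

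The flow $(\Theta^0+\delta\Theta^1,P^0+\delta P^1)$ has $\mathcal R_1=O(\delta^2)$ and $\mathcal E_y=O(\delta^2)$. Put $y=\delta z$ and take the coefficient of $\delta$ in these two quantities, using (2.1) and $\bar P^0_y=0$. We find

$$
\mathcal P_1'(\tau^0)\tau^1=-\bar P^1_x,\qquad \partial_z\big(\mathcal P_2'(\tau^0)\tau^1\big)=0 .
$$

As $\theta^0-\tau^0\in\mathcal S$, this shows that $f_1,\partial_zf_2\in\mathcal S$. On the wall, $f_2=\kappa\bar\Psi^0_{yy}$.

Now linearize (2.3) at $\theta^0$, and write $w^0=(u,h)$. The variation of $w$ at fixed $\eta$ is $\dot w=\dot\theta_z-\dot\phi\,w^0_\eta$. Since $\mathcal P(\theta^0)=(-\bar P_x^0,0)$, the variation $\dot r=\mathcal P'(\theta^0)\dot\theta$ satisfies

$$
\mathcal M'(w^0)\dot w=\big(\dot r_1-\dot r_2h_\eta,\ u^2(\dot r_2/u)_\eta\big).\tag{2.8}
$$

Replace $\dot r$ by $f$. The right side then lies in $\mathcal S$, and the wall conditions become $\dot w_1=-\bar\Phi^1_y$ and $u_b\partial_\eta\dot w_2=-\bar\Psi^0_{yy}$. Lemma B.1 gives a solution $\dot w\in\mathcal S$. Recover $\dot\theta$ by

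$$
\dot\phi=u\int_0^z\frac{\dot w_1}{u}\,dz',\qquad \dot\psi=\int_0^z(\dot w_2+\dot\phi\,h_\eta)\,dz' .
$$

Then $\dot\theta_z\in\mathcal S$. By (2.8), $(\dot r_2-f_2)/u$ is independent of $\eta$. It vanishes on the wall, where $\dot r_2=-\kappa\dot\psi_{zz}$. Hence $\dot r=f$. ∎

Compatible first-order data always exist: solve the two linear problems on a slightly longer interval and restrict.

### 2.4. Construction of approximate solutions

Define

$$
\Theta^2=\chi(y)\,\dot\theta(x,\infty),\qquad \theta_p^1=\dot\theta-\dot\theta(x,\infty),\qquad \theta_p^2=\big(0,-\tfrac12\bar\Psi^1_{yy}\,z^2\chi(z)\big).
$$

The outer part is $\Theta_o=\Theta^0+\delta\Theta^1+\delta^2\Theta^2$, and the layer part is $\theta_l=\theta_p^0+\delta\theta_p^1+\delta^2\theta_p^2\in\mathcal S$. We set

$$
\Theta_a=\Theta_o+\delta\,\theta_l(x,y/\delta),\qquad P_a=P^0+\delta P^1+\delta^2p_p^2(x,y/\delta),
$$

with $p_p^2$ chosen below. By (2.2), (2.4) and (2.7), we have $\Theta_a=0$, $U_a=u_b$ and $\partial_yH_a=0$ on the wall. Hence the residual $\mathcal E_a$ also vanishes there.

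**Proposition 2.4.** *There is $p_p^2\in\mathcal S$ such that*

$$
\mathcal R_a=\delta^2R^o(x,y)+\delta^2R^l(x,z),\qquad \mathcal E_a=\delta^2E^o(x,y)+\delta^3E^l(x,z),\tag{2.9}
$$

*with $R^o,R^l,E^o,E^l$ bounded in $\mathcal S$ uniformly in $\delta$. For small $\varepsilon$, the approximate fields satisfy (omitting the subscript $a$)*

$$
\begin{gathered}
U-|H|\ge\tfrac34c,\qquad |U_y|+|H_y|\le M+\frac{c}{3y},\qquad |UG-VH|\le M\sqrt\varepsilon,\\
|Z^i\partial_x^j(\sqrt\varepsilon\,\partial_y)^n(\mathbf U,\mathbf B)|\le M\qquad(i+j+n\le2).
\end{gathered}\tag{2.10}
$$

*The constant $M$ does not depend on $\varepsilon$, $L$ or the first-order data.*

*Proof.* The residuals of $(\Theta_o,P^0+\delta P^1)$ are $O(\delta^2)$ in $\mathcal S$ by Proposition 2.2. They give $R^o$ and $E^o$.

Let $\tau=\delta^{-1}\Theta_o(x,\delta z)$. It is smooth in $\delta\in[0,1]$, and its derivatives grow at most polynomially in $z$. Therefore

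$$
\rho=\mathcal P(\tau+\theta_l)-\mathcal P(\tau),\qquad n=\mathcal N_\delta(\tau+\theta_l)-\mathcal N_\delta(\tau)
$$

are smooth functions of $\delta$ with values in $\mathcal S$.

We have $\tau+\theta_l=\theta^0+\delta(\tau^1+\dot\theta)+O(\delta^2)$. By (2.2) and (2.7), the first two Taylor coefficients of $\mathcal P(\tau+\theta_l)$ are independent of $z$. Those of $\mathcal P(\tau)$ are polynomials in $z$. A polynomial in $\mathcal S$ is zero, so $\rho=O(\delta^2)$ in $\mathcal S$. Choosing $p_p^2=\int_z^\infty n|_{\delta=0}\,dz'$, we obtain (2.9) from (2.1).

Next,

$$(U,V,H,G)=(u_e^0+u_p^0,\ v_e^0,\ h_e^0+h_p^0,\ g_e^0)+O(\delta),$$

and this may be differentiated with $Z$, $\partial_x$ and $\delta\partial_y$. Together with Proposition 2.1, it gives the derivative bounds. Up to $o(1)$, the pair $(U,H)$ equals $\theta^0_z$ for $y\le\sqrt\delta$ and $(u_e^0,h_e^0)$ for $y\ge\sqrt\delta$. This gives the lower bound. Finally,

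$$VH-UG=\kappa\varepsilon\Delta\Psi_a+\mathcal E_a=\kappa\delta\,\partial_zh_p^0+O(\delta^2).\qquad∎$$

## 3. Proof of the main theorem

From now on $\mathbf U,\mathbf B$ denote the approximate fields. The linear theory uses only (2.10), incompressibility, and $V=G=0$ on the wall. In particular, $|V|+|G|+|ZV|+|ZG|\le Cy$.

Constants $C$ depend only on $c,M,\nu,\kappa$. Constants $C_L$ may also depend on $L$ and the data, but not on $\varepsilon$. We assume $L\le1$ and $\varepsilon\le L^2$.

### 3.1. The remainder terms

Write $\mathbf u=\nabla^\perp\phi$ and $\mathbf b=\nabla^\perp\psi$. Let $\mathcal H$ be the space of such fields $W$ with $\phi,\psi\in H^2(\Omega)$ and

$$\phi=\psi=0,\qquad\nabla\phi=0\qquad\text{on }\{x=0\}\cup\{y=0\}.$$

It is a Hilbert space with the norm

$$
\|W\|_*^2=L^{-1/2}\|W\|^2+\varepsilon\|\nabla W\|^2+|W|_0^2+|W|_L^2 .
$$

Let $W^\lambda$ be the field with stream functions $(\phi,\psi)(x,\lambda y)$. These dilations form a strongly continuous group on $\mathcal H$, with generator

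$$
\widehat W=(\nabla^\perp Z\phi,\nabla^\perp Z\psi)=ZW+(u,0,h,0).
$$

Its domain $\mathcal D=\{W\in\mathcal H:\widehat W\in\mathcal H\}$ is dense in $\mathcal H$.

For data $d=(\mathbf f,e)\in L^2\times H^1$ with $\bar e=0$, consider

$$
\begin{cases}
\mathbf U\cdot\nabla\mathbf u-\mathbf B\cdot\nabla\mathbf b+\mathbf u\cdot\nabla\mathbf U-\mathbf b\cdot\nabla\mathbf B+\nabla p-\nu\varepsilon\Delta\mathbf u=\mathbf f,\\
\mathbf U\cdot\nabla\psi-\mathbf B\cdot\nabla\phi-\kappa\varepsilon\Delta\psi=e,
\end{cases}\tag{3.1}
$$

with the conditions (1.3) on $x=L$. On the boundary the second equation gives

$$
h_y=0\ \text{ on }y=0,\qquad \kappa\varepsilon g_x=Ug+e\ \text{ on }x=0 .\tag{3.2}
$$

Thus (1.2) solves (1.1) and (1.3) if $W\in\mathcal H$ solves (3.1) with $d=d_a-Q(W,W)$, where

$$
d_a=-(\mathcal R_a,\mathcal E_a),\qquad Q(W,W')=(\mathbf u\cdot\nabla\mathbf u'-\mathbf b\cdot\nabla\mathbf b',\ \mathbf u\cdot\nabla\psi').
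$$

We need two elliptic facts that do not involve $\varepsilon$.

**Lemma 3.1.** (a) *Let $\mathbf f\in L^2$. Consider $-\Delta\mathbf u+\nabla p=\mathbf f$, $\operatorname{div}\mathbf u=0$, with $\mathbf u=0$ on $\{x=0\}\cup\{y=0\}$ and zero traction on $x=L$. The weak solution $(\mathbf u,p)$ lies in $W^{2,4/3}\times W^{1,4/3}$ on $\{y<2\}$ and in $H^2\times H^1$ on $\{y>1\}$. These norms, and hence $\|\mathbf u\|_{C^{1/2}}$, are at most $C_L\|\mathbf f\|$.*

(b) *Let $\mu>0$, and let $e\in H^1$ with $\bar e=0$. The problem $\psi_x-\mu\Delta\psi=e$, with $\psi=0$ on $\{x=0\}\cup\{y=0\}$ and $\psi_{xx}=0$ on $x=L$, has a unique solution in $H^3$. It satisfies $\|\psi\|_{H^3}\le C_{L,\mu}\|e\|_{H^1}$.*

*Proof.* (a) The $H^1\times L^2$ bound is standard, as is local $H^2\times H^1$ regularity away from the corners. At a corner, $W^{2,4/3}\times W^{1,4/3}$ regularity holds if no singular exponent $\lambda=s+it$ has $0<s\le\frac12$; see [16, 10]. For a right angle, the exponents solve $\sin^2(\pi\lambda/2)=\lambda^2$ in the Dirichlet case and $\cos^2(\pi\lambda/2)=\lambda^2$ in the Dirichlet–traction case. The left sides have moduli

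$$\sin^2\tfrac{\pi s}2+\sinh^2\tfrac{\pi t}2\qquad\text{and}\qquad\cos^2\tfrac{\pi s}2+\sinh^2\tfrac{\pi t}2 .$$

Both exceed $s^2+t^2$ in that range.

(b) Extend $e$ oddly in $y$, and let $\psi_D\in H^3$ solve the Dirichlet problem on the full strip. Take the Fourier transform in $y$. The homogeneous solutions that vanish at $x=0$ are the multiples of

$$e^{r_+(x-L)}-e^{r_-x-r_+L},\qquad \mu r_\pm^2-r_\pm=\mu\xi^2 .$$

The second derivative of this function at $x=L$ is at least $r_+^2(1-e^{-L/\mu})\gtrsim\langle\xi\rangle^2$. So a unique multiple cancels $\partial_x^2\psi_D(L,\cdot)\in H^{1/2}$. The correction has trace in $H^{5/2}$, and therefore lies in $H^3$. ∎

A *strong solution* of (3.1) is one with $W\in\mathcal D$, $\psi\in H^3$, and $(\mathbf u,p)$ as regular as in (a).

Apply $\nabla^\perp$ to the second equation of (3.1). With $F=(\mathbf f,\nabla^\perp e)$ and $J(\mathbf u,\mathbf b)=(\mathbf b,\mathbf u)$, the system becomes

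$$
\mathcal AW+\mathcal CW+(\nabla p-\nu\varepsilon\Delta\mathbf u,\,-\kappa\varepsilon\Delta\mathbf b)=F,\tag{3.3}
$$

where

$$
\begin{gathered}
\mathcal A=A_1\partial_x+A_2\partial_y,\qquad A_1=U-HJ,\qquad A_2=V-GJ,\\
\mathcal CW=(\mathbf u\cdot\nabla\mathbf U-\mathbf b\cdot\nabla\mathbf B,\ \mathbf u\cdot\nabla\mathbf B-\mathbf b\cdot\nabla\mathbf U).
\end{gathered}
$$

The matrices $A_i$ are symmetric, with $A_1\ge\frac34c$ and $\partial_xA_1+\partial_yA_2=0$. The only large terms in $\mathcal CW$ are $vU_y-gH_y$ and $vH_y-gU_y$. Hardy's inequality gives $\|(v,g)/y\|\le2\|(u,h)_x\|$, and the normal components of $\widehat W$ are $-y(u,h)_x$. Hence

$$
\|\mathcal CW\|\le\tfrac23c\|W_x\|+C\|W\|,\qquad \|\mathcal C\widehat W\|\le C(\|W_x\|+\|\widehat W\|).\tag{3.4}
$$

Now multiply (3.3) by $T=(\tilde u,\tilde v,\tilde h,\tilde g)\in\mathcal H$ and integrate by parts, using $\Delta h=(h_y-g_x)_y$ and (3.2). We obtain

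$$
\mathcal B(W,T)+\int\mathcal CW\cdot T=\ell(T):=\int F\cdot T-\int_{x=0}e\tilde g ,\tag{3.5}
$$

where, with $\mathbb D$ the symmetric gradient,

$$
\mathcal B(W,T)=\int\mathcal AW\cdot T+\int_{x=0}Ug\tilde g+\varepsilon\int\Big[2\nu\,\mathbb D\mathbf u:\mathbb D\tilde{\mathbf u}+\kappa\big(\nabla g\cdot\nabla\tilde g+(h_y-g_x)\tilde h_y\big)\Big].
$$

The data for which

$$
[d]=\|F\|+|e|_0+\sup\big\{|\ell(\widehat T)|:\ T\in\mathcal D,\ \|T\|_*\le1\big\}
$$

is finite form a Banach space. Since the adjoint of $Z$ is $-1-Z$,

$$
[d]\le C\big(\|F\|+\|ZF\|+|e|_0+|Ze|_0\big).\tag{3.6}
$$

In particular, (2.9) gives $[d_a]\le C_L\,\varepsilon$.

### 3.2. Linear stability estimates

**Proposition 3.1.** *Let $L$ be small in terms of $c,M,\nu,\kappa$. If $[d]<\infty$, then (3.1) has a unique strong solution, and*

$$
\|W_x\|+\sqrt\varepsilon\,|u_x|_L+\|W\|_*+\|\widehat W\|_*\le C[d].\tag{3.7}
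$$

The proof rests on three lemmas.

**Lemma 3.2** (Tangential derivative). *A strong solution satisfies*

$$
\|W_x\|+\sqrt\varepsilon\,|u_x|_L\le C(\|F\|+\|W\|+\|ZW\|).
$$

*Proof.* Multiply (3.3) by $W_x$, and let $\sigma=2\nu\varepsilon\mathbb D\mathbf u-pI$. On the wall, $\mathbf u_x=0$. On $x=0$, the only nonzero entry of $\nabla\mathbf u$ is $v_x$. On $x=L$, we have $\sigma e_1=0$ and $\mathbb D\mathbf u$ is diagonal. Therefore

$$
-\int\operatorname{div}\sigma\cdot\mathbf u_x=\nu\varepsilon\big(|\mathbb D\mathbf u|_L^2-|\mathbb D\mathbf u|_0^2\big)+\int_{x=0}\sigma e_1\cdot\mathbf u_x=2\nu\varepsilon|u_x|_L^2+\tfrac12\nu\varepsilon|v_x|_0^2 .
$$

This is legitimate because $\nabla\mathbf u,p\in W^{1,4/3}\subset L^4$ near the corners. Since $h_x=-g_y$, we also have

$$
-\int\Delta\mathbf b\cdot\mathbf b_x=\frac12\Big[\int_0^\infty(h_y^2-g_x^2)\,dy\Big]_{x=0}^{x=L}=\tfrac12\big(|h_y|_L^2+|g_x|_0^2\big).
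$$

Finally, $A_1\ge\frac34c$ and $\|A_2W_y\|\le C\|ZW\|$. The claim follows from (3.4), because $\frac23<\frac34$. ∎

**Lemma 3.3** (Primitive along streamlines). *If $L$ is small, every $W\in\mathcal H$ satisfies*

$$
\|W\|_*\le C\sup\big\{\mathcal B(W,T):\ T\in\mathcal H,\ \|T\|_*\le1\big\}.
$$

*Proof.* On $x=0$ we have $W=(0,0,0,g)$, so the first two terms of $\mathcal B(W,W)$ add up to

$$\tfrac12\int_{x=L}A_1W\cdot W+\tfrac12\int_{x=0}Ug^2 .$$

Moreover, $|\nabla g|^2+h_y^2-g_xh_y\ge\frac12|\nabla\mathbf b|^2$. Korn's inequality, applied on squares of side $L$, gives $\|\nabla\mathbf u\|\le C\|\mathbb D\mathbf u\|$ with a constant independent of $L$. Thus

$$
\mathcal B(W,W)\ge C^{-1}E^2,\qquad E^2=\varepsilon\|\nabla W\|^2+|W|_0^2+|W|_L^2 .\tag{3.8}
$$

Let $a=V/U$ and $D=\partial_x+a\partial_y$. By (2.10), together with $|V|\le Cy$ and $V_y=-U_x$,

$$
\bar a=0,\qquad |a|+|\nabla a|+\sqrt\varepsilon\,|a_{yy}|\le C,\qquad |A_2-aA_1|\le C\sqrt\varepsilon .
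$$

With $\theta=(\phi,\psi)$, solve

$$D\zeta=\theta,\qquad \zeta|_{x=0}=0,$$

and put $S=(\nabla^\perp\zeta_1,\nabla^\perp\zeta_2)$. Differentiation gives

$$
D\nabla\zeta=\nabla\theta-\zeta_y\nabla a,\qquad (D+2a_y)\zeta_{yy}=\theta_{yy}-a_{yy}\zeta_y .
$$

In particular, $DS=W+O(|S|)$, and $S=0$ on $x=0$. The wall is a streamline, so $\zeta=0$ and $\partial_y\zeta_1=0$ there.

If $Df=r+O(|f|)$ and $f|_{x=0}=0$, Gronwall's inequality gives $\sup_x\|f\|_{L^2_y}\le C\sqrt L\,\|r\|$. Apply this to $\nabla\zeta$ and to $\zeta_{yy}$. The other second derivatives follow from $\zeta_x=\theta-a\zeta_y$. Since $\sqrt\varepsilon\le L$, we find that $S\in\mathcal H$ and

$$
|S|_L\le C\sqrt L\,\|W\|,\qquad \|S\|+\sqrt\varepsilon\,\|\nabla S\|\le CL(\|W\|+E).\tag{3.9}
$$

Now

$$\mathcal AS=A_1DS+(A_2-aA_1)S_y=A_1W+O(|S|+\sqrt\varepsilon\,|S_y|).$$

Integrating by parts and using (3.9), we get for small $L$

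$$
\begin{aligned}
-\mathcal B(W,S)&\ge\int W\cdot\mathcal AS-\int_{x=L}A_1W\cdot S-C\varepsilon\|\nabla W\|\|\nabla S\|\\
&\ge\tfrac34c\|W\|^2-C\sqrt L\,E\|W\|-CL(\|W\|+E)^2\\
&\ge\tfrac12c\|W\|^2-CLE^2 .
\end{aligned}
$$

Take $T=W-L^{-1/2}S$. By (3.8),

$$\mathcal B(W,T)\ge\tfrac12cL^{-1/2}\|W\|^2+(C^{-1}-C\sqrt L)E^2,$$

while $\|T\|_*\le C\|W\|_*$ by (3.9). ∎

**Lemma 3.4** (Conormal derivative). *Let $W$ be a strong solution and $R=\|W_x\|+\|W\|+\|ZW\|$. Then*

$$
\|W\|_*+\|\widehat W\|_*\le C[d]+CL^{1/4}R .
$$

*Proof.* We have $\|T\|\le L^{1/4}\|T\|_*$, and $\|\mathcal CW\|+\|\mathcal C\widehat W\|\le CR$ by (3.4). So (3.5) and Lemma 3.3 give the bound for $\|W\|_*$.

Write $\mathcal B'(W,T)$ for the left side of (3.5). It is a sum of integrals, over $\Omega$ or over $x=0$, of the form $\int m\,\partial^\alpha\theta\,\partial^\beta\zeta$. Here $\theta$ and $\zeta$ are stream functions of $W$ and $T$. Since $\partial^\alpha Z=(Z+\alpha_2)\partial^\alpha$,

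$$
\int m\big(\partial^\alpha Z\theta\,\partial^\beta\zeta+\partial^\alpha\theta\,\partial^\beta Z\zeta\big)=\int\big((\alpha_2+\beta_2-1)m-Zm\big)\,\partial^\alpha\theta\,\partial^\beta\zeta .
$$

By (2.10), $Zm$ obeys the same type of bound as $m$. That bound is $Cy$ for $m=V,G$, it is $C/y$ for $m=U_y,H_y$, and it is $C$ for the other coefficients, apart from the factor $\varepsilon$ in the viscous terms. The coefficients of size $C/y$ multiply only $v$ and $g$. By Hardy's inequality, for $T\in\mathcal D$,

$$
|\mathcal B'(\widehat W,T)+\mathcal B'(W,\widehat T)|\le CR\|T\|+C\|W\|_*\|T\|_* .
$$

As $\mathcal B'(W,\widehat T)=\ell(\widehat T)$, we conclude that

$$|\mathcal B(\widehat W,T)|\le C\big([d]+L^{1/4}R+\|W\|_*\big)\|T\|_* .$$

This extends to all $T\in\mathcal H$ by density. Apply Lemma 3.3 to $\widehat W$. ∎

*Proof of Proposition 3.1.* Lemma 3.2 gives

$$R+\sqrt\varepsilon\,|u_x|_L\le C[d]+CL^{1/4}(\|W\|_*+\|\widehat W\|_*).$$

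Together with Lemma 3.4, this proves (3.7) for small $L$, and hence uniqueness.

For existence, fix $\varepsilon$ and suppose first that $\mathbf U=(c,0)$ and $\mathbf B=0$. The equations decouple. The Lax–Milgram lemma and Lemma 3.1(a) give $(\mathbf u,p)$, and Lemma 3.1(b) gives $\psi$. Then $\mathcal B(W,\cdot)=\ell$, and it remains to check that $W\in\mathcal D$. The dilate $W^\lambda$ solves

$$\mathcal B_\lambda(W^\lambda,T)=\ell(T^{1/\lambda}),$$

where $\mathcal B_\lambda$ is $\mathcal B$ with its terms multiplied by powers of $\lambda$. This form is coercive near $\lambda=1$, by (3.8) and Poincaré's inequality. The right side is Lipschitz in $\lambda$ with values in $\mathcal H^*$, because $[d]<\infty$. So $\lambda\mapsto W^\lambda$ is Lipschitz in $\mathcal H$, which gives $W\in\mathcal D$.

Now join $((c,0),0)$ to $(\mathbf U,0)$, and $(\mathbf U,0)$ to $(\mathbf U,\mathbf B)$, by straight segments. The bounds (2.10) hold uniformly along this path, and so does (3.7). By (3.6), changing the path parameter by $t$ changes the left side of (3.1) by data of norm at most $C_\varepsilon|t|(\|W\|_*+\|\widehat W\|_*)$. A Neumann series therefore carries solvability along the path in steps of fixed length. ∎

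### 3.3. Proof of the main theorem

**Lemma 3.5.** *The solution of Proposition 3.1 satisfies*

$$
N(W)\le C_L[d],\qquad \|W\|_\infty\le C_{L,\alpha}\,\varepsilon^{-1/4-\alpha}[d]\qquad(\alpha>0).
$$

*Proof.* By (3.4) and (3.7), $\|F-\mathcal AW-\mathcal CW\|\le C[d]$. Apply Lemma 3.1(a) to $\mathbf u$, and Lemma 3.1(b) with $\mu=1$ to $\psi$. This gives

$$
\|W\|_{C^{1/2}}+\|\mathbf b\|_{H^2}\le C_L\,\varepsilon^{-1}[d].
$$

The trace inequality then yields $\varepsilon|h_x|_L^2\le C_L\varepsilon\|h_x\|\|h_x\|_{H^1}\le C_L[d]^2$. Since $(u,h)_x=-(v,g)_y$, every other term of $N(W)$ is bounded by the left side of (3.7).

In the variables $(x,z)$, the $H^1$ norm of $W$ is at most $C\varepsilon^{-1/4}[d]$. So each $L^q$ norm, $2\le q<\infty$, is at most $C_{L,q}\,\varepsilon^{-1/4}[d]$. The $C^{1/2}$ bound remains valid in these variables. It now suffices to take $q$ large in

$$\|W\|_\infty\le C_{L,q}\|W\|_{L^q}^{q/(q+4)}\|W\|_{C^{1/2}}^{4/(q+4)}.\qquad∎$$

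**Lemma 3.6.** *Let $n(W)=\|W\|+\|ZW\|+\sqrt\varepsilon\|\nabla W\|+|W|_L+|ZW|_L$. For bounded $W,W'\in\mathcal D$,*

$$
[Q(W,W')]\le C\varepsilon^{-1/2}\big(\|W\|_\infty\,n(W')+n(W)\,\|W'\|_\infty\big).
$$

*Proof.* For these data, $e=vh'-ug'$ vanishes on $x=0$ and on $y=0$. Also $F=\partial_xq_1+\partial_yq_2$, where

$$
q_1=(u\mathbf u'-h\mathbf b',\,0,\,-e),\qquad q_2=(v\mathbf u'-g\mathbf b',\,e,\,0).
$$

The required bound for $\|F\|$ is immediate. Since $q_1=0$ on $x=0$, for $T\in\mathcal D$ we have

$$
\int F\cdot ZT=\int(q_1+Zq_1)\cdot T_x+\int Zq_2\cdot T_y-\int_{x=L}(q_1+Zq_1)\cdot T .
$$

Use the Leibniz rule, $\|\nabla T\|\le\varepsilon^{-1/2}\|T\|_*$ and $|\widehat T-ZT|\le|T|$. ∎

*Proof of Theorem 1.1.* Choose $L_*$ so that Propositions 2.1, 2.2 and 3.1 apply. Write $W_d$ for the solution with data $d$. By (3.7) and Lemmas 3.5 and 3.6, with $\alpha=\frac18$,

$$
[Q(W_d,W_{d'})]\le C_L\,\varepsilon^{-7/8}[d][d'] .
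$$

Since $[d_a]\le C_L\varepsilon$, the map $d\mapsto d_a-Q(W_d,W_d)$ is a contraction of the ball $[d]\le2[d_a]$ for small $\varepsilon$. Its fixed point gives a solution of (1.1)–(1.3). Lemma 3.5 gives the stated bounds, and the bound in $\mathcal X$ follows on taking $\alpha=\gamma/2$. Corollary 1.1 follows from these bounds and the form of $\Theta_a$. ∎

## Appendix A. The two omitted lateral conditions

Fix $0<\gamma\le\frac14$. A remainder bounded in $\mathcal X$ as $\varepsilon\to0$ satisfies $N(W)\lesssim\varepsilon^{3/4+\gamma}$ and $\|W\|_\infty\lesssim\varepsilon^{1/2+\gamma/2}$.

**Proposition A.1.** (a) *If such a remainder satisfies $u=v=h=g=0$ on $x=0$, then*

$$
\kappa\Delta\Psi^0=\mathbf U^1\cdot\nabla\Psi^1\qquad\text{on }\{x=0,\ y>2\}.\tag{A.1}
$$

(b) *If such a remainder is a strong solution satisfying (1.3) and $h=0$ on $x=L$, then for small $\varepsilon$ it is the remainder constructed above.*

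(c) *There are data satisfying the hypotheses of [2] for which (A.1) fails and, for small $L$ and $\varepsilon$, the constructed remainder has $h\not\equiv0$ on $x=L$.*

*Proof.* (a) Let $I\Subset(2,\infty)$ be an interval and $\Omega_\varepsilon=(0,\varepsilon)\times I$. The induction equation says that

$$\mathcal E_a+(\mathbf U+\mathbf u)\cdot\nabla\psi-\mathbf B\cdot\nabla\phi-\kappa\varepsilon\Delta\psi$$

is constant. We have $\|\nabla W\|_{L^2(\Omega_\varepsilon)}\lesssim\varepsilon^{3/4}$, so Poincaré's inequality gives $\|W\|_{L^2(\Omega_\varepsilon)}\lesssim\varepsilon^{7/4}$. Thus $\mathcal E_a$ is within $O(\varepsilon^{7/4})$ of a constant in $L^2(\Omega_\varepsilon)$. On that set, which has area of order $\varepsilon$,

$$\mathcal E_a=\varepsilon\,(\mathbf U^1\cdot\nabla\Psi^1-\kappa\Delta\Psi^0)(0,y)+O(\varepsilon^{3/2}).$$

Divide by $\varepsilon^{3/2}$ and let $\varepsilon\to0$. The function in parentheses is constant on every $I$. Since it decays, it is zero.

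(b) Call this remainder $W'$. Hardy's inequality $\|f\|\le2\|Zf\|$ and the condition on $h'$ give $n(W')\lesssim N(W')$. The difference $W-W'$ solves (3.1) with

$$d=-Q(W-W',W)-Q(W',W-W').$$

Lemmas 3.5 and 3.6, with $\alpha=\gamma/2$, give $[d]\le C_L\varepsilon^{\gamma/2}[d]$. Hence $d=0$.

(c) Take $u_b=1$, $\mathbf U^0=(1,0)$ and $\mathbf B^0=(H(y),0)$. Here $H$ is a small positive constant plus a much smaller nonzero bump supported in $(3,4)$. Take all correctors to be zero. Then (A.1) fails.

Moreover, $d_a=(0,\kappa\varepsilon H')$. So (3.7) gives $\|v\|\le L\|v_x\|\le CL\varepsilon$, with $C$ independent of $L$. Integrate

$$\psi_x=\kappa\varepsilon H'-Hv+\kappa\varepsilon\Delta\psi-\mathbf u\cdot\nabla\psi$$

in $x$ to obtain $|\psi-\kappa\varepsilon LH'|_L\le CL^{3/2}\varepsilon+o(\varepsilon)$. For small $L$ and $\varepsilon$, this forces $\psi(L,\cdot)\not\equiv0$. Hence $h(L,\cdot)\not\equiv0$. ∎

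The obstruction (A.1) is not special to shear flows. Let $\mathbf U^0$ be any admissible Euler flow, let $k$ be a small positive constant, and take $\Psi^j=k\Phi^j$ for $j=0,1$. Then (A.1) forces the inflow vorticity to vanish for $y>2$.

## Appendix B. The parabolic system

**Lemma B.1.** *Let $\Lambda=\operatorname{diag}(\nu,\kappa)$. For $\eta>0$ consider*

$$
A(x,\eta,w)\,w_x-\Lambda w_{\eta\eta}=f(x,\eta,w,w_\eta).
$$

*Prescribe $w_1$ and $\partial_\eta w_2$ at $\eta=0$, and a rapidly decaying $w(0,\cdot)$, all smooth and compatible. Let $w$ range over a convex open set containing $0$ and the initial values. Assume, locally uniformly in $w$, that:*

- *$A$ is symmetric and uniformly positive;*
- *$f$ is a polynomial of degree at most two in $w_\eta$, and $f(x,\eta,0,0)\in\mathcal S$;*
- *$A$ and the coefficients of $f$ are bounded with all their derivatives.*

*Then there is a solution in $\mathcal S$ for small $L$. If the system is linear, $L$ need not be small.*

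*Proof.* By compatibility and Borel's lemma, some function in $\mathcal S$ takes the data and solves the equation to infinite order at $x=0$. Subtract it. We may then assume that the data are zero and that $f(x,\eta,0,0)$ vanishes to infinite order at $x=0$.

Let $Y$ be the space of functions satisfying the zero initial and boundary conditions, with norm

$$\|w\|_Y=\|w_x\|+\|w_{\eta\eta}\|+\sup_x\|w\|_{H^1_\eta}.$$

For bounded, uniformly positive $A(x,\eta)$, multiplication by $w_x$ gives

$$
\|w\|_Y\le C\|Aw_x-\Lambda w_{\eta\eta}\| .\tag{B.1}
$$

By the continuity method, starting from $A=I$, this operator maps $Y$ onto $L^2$. One-dimensional interpolation gives

$$
\|w\|+\|w_\eta\|+\|w\|_\infty+\|w_\eta\|_{L^4}\le CL^{1/8}\|w\|_Y .
$$

So for small $L$, freezing $w$ in $A$ and $f$ defines a contraction of the unit ball of $Y$. In the linear case, (B.1) and Gronwall's inequality give an a priori bound on the whole interval, and the continuity method applies there.

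Extend $w$ by zero to $x<0$. A backward difference quotient $\dot w$ in $x$ satisfies the homogeneous boundary conditions and

$$
\|A\dot w_x-\Lambda\dot w_{\eta\eta}\|_{L^2_\eta}\le b(x)\|\dot w\|_{H^1_\eta}+r(x).
$$

Here $b$ and $r$ are bounded in $L^2(0,L)$, being controlled by $1+\|w_x\|_{L^2_\eta}+\|w\|_{H^2_\eta}$ and its translate. By (B.1) and Gronwall's inequality, $w_x\in Y$.

The same step applies successively to every $\partial_x^jw$. The new source terms are products of derivatives already estimated, and they lie in $L^2$ because $Y\subset L^\infty$ and $\partial_\eta Y\subset L^4$. The equation then puts all $\eta$-derivatives in $L^2$.

Finally, $w$ solves a linear system with bounded coefficients and source $f(x,\eta,0,0)$. Apply (B.1) and Gronwall's inequality to $\langle\eta\rangle^n\langle\eta/R\rangle^{-n}w$, and let $R\to\infty$. This gives $\langle\eta\rangle^nw\in L^2$ for every $n$. By interpolation, $w\in\mathcal S$. ∎

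## References

1. D. Bian, Z. Si, *Boundary layer expansions of the steady MHD equations in a bounded domain*, arXiv:2405.09726.
2. S. Ding, Z. Ji, Z. Lin, *Validity of Prandtl layer theory for steady magnetohydrodynamics over a moving plate with nonshear outer ideal MHD flows*, arXiv:2009.06247.
3. S. Ding, Z. Ji, Z. Lin, *Global-in-$x$ stability of Prandtl layer expansions for steady magnetohydrodynamics flows over a moving plate*, arXiv:2203.00380.
4. S. Ding, Z. Lin, F. Xie, *Verification of Prandtl boundary layer ansatz for the steady electrically conducting fluids with a moving physical boundary*, arXiv:2001.00324.
5. C. Gao, Z. Lin, J. Zhao, *Prandtl–Batchelor and flux-expulsion selection for steady MHD flows in a disk*, arXiv:2608.05994.
6. C. Gao, L. Zhang, *On the steady Prandtl boundary layer expansions*, arXiv:2001.10700.
7. C. Gao, L. Zhang, *Remarks on the steady Prandtl boundary layer expansions*, arXiv:2107.08372.
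8. Y. Guo, T. Nguyen, *Prandtl boundary layer expansions of steady Navier–Stokes flows over a moving plate*, Ann. PDE 3 (2017); arXiv:1411.6984.
9. S. Iyer, *Steady Prandtl layers over a moving boundary: nonshear Euler flows*, SIAM J. Math. Anal. 51 (2019); arXiv:1705.05936.
10. V. A. Kozlov, V. G. Maz'ya, J. Rossmann, *Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations*, Amer. Math. Soc., 2001.
11. O. A. Ladyzhenskaya, *The Boundary Value Problems of Mathematical Physics*, Springer, 1985.
12. C.-J. Liu, F. Xie, T. Yang, *MHD boundary layers theory in Sobolev spaces without monotonicity. I. Well-posedness theory*, Comm. Pure Appl. Math. 72 (2019); arXiv:1611.05815.
13. C.-J. Liu, T. Yang, Z. Zhang, *Validity of Prandtl expansions for steady MHD in the Sobolev framework*, arXiv:2104.04253.
14. D. Lupo, C. S. Morawetz, K. R. Payne, *On closed boundary value problems for equations of mixed elliptic-hyperbolic type*, Comm. Pure Appl. Math. 60 (2007).
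15. N. Masmoudi, F. Rousset, *Uniform regularity for the Navier–Stokes equation with Navier boundary condition*, Arch. Ration. Mech. Anal. 203 (2012).
16. M. Orlt, A.-M. Sändig, *Regularity of viscous Navier–Stokes flows in nonsmooth domains*, in: Boundary Value Problems and Integral Equations in Nonsmooth Domains, Lecture Notes in Pure and Appl. Math. 167, Dekker, 1995.
17. E. A. Volkov, *Differentiability properties of solutions of boundary value problems for the Laplace and Poisson equations on a rectangle*, Trudy Mat. Inst. Steklov. 77 (1965).
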